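\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\bits}{\{0,1\}}

\title{Efficient reductions to the $\C$-random strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A string is \emph{random} for an optimal machine $U$ if its plain Kolmogorov complexity with respect to $U$ is at least its length. We determine which languages are polynomial-time Turing reducible to the set of random strings for every choice of $U$. They are exactly the languages whose restriction to length $n$ can be computed, with no bound on the running time, from the first $O(\log n)$ bits of Chaitin's $\Omega$. In particular, the class contains every decidable language and the unary halting problem. It was open whether it contains an undecidable language, and whether its decidable members obey a complexity bound, as they do for prefix-free complexity.

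We also show that no complexity bound holds for polynomial-time truth-table reductions. Finally, the halting problem reduces to every set of random strings in time $2^{O(n)}$, and no computable bound of the form $2^{o(n)}$ suffices for all machines.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The set of incompressible strings is Turing complete, but the classical proof of this fact gives no bound on the running time of the reduction. How much of the information in this set can be extracted quickly turns out to depend on the machine used to define Kolmogorov complexity. Allender, Buhrman and Kouck\'y \cite{ABK} proposed to remove this dependence by keeping only what is common to all machines. Write $\C_U$ for plain complexity with respect to an optimal machine $U$, and let $R_U=\{x:\C_U(x)\geq|x|\}$. We study the following question.
\begin{itemize}
\item[] Which languages belong to $\PT^{R_U}$ for every optimal machine $U$?
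\end{itemize}

This class is known to contain $\PSPACE$ \cite{ABKMR} and even $\mathsf{EXP}^{\mathsf{NP}}$ \cite{Hirahara}. For prefix-free complexity there are also upper bounds. By results of Allender, Friedman and Gasarch \cite{AFG} and of Cai, Downey, Epstein, Lempp and Miller \cite{CDELM}, the corresponding class lies within $\EXPSPACE$, and within $\PSPACE$ if only truth-table reductions are allowed.

For plain complexity, a similar bound has been conjectured for decidable languages and truth-table reductions, and Hirahara and Kawamura \cite{HK} proved it for restricted reductions. The obstacle is Kummer's theorem \cite{Kummer} that every $R_U$ is truth-table complete. The running time of Kummer's reduction depends on $U$, however, and for disjunctive reductions this dependence is unavoidable \cite{ABK}. As Milovanov notes in \cite{Milovanov1}, it was not even known whether $\bigcap_U\PT^{R_U}$ contains an undecidable language. He showed that the halting problem is in $\PT^{R_U}$ for some $U$ \cite{Milovanov1}, and recently that it is outside $\PT^{R_U}$ for some other $U$ \cite{Milovanov2}.

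We answer the question completely. Call a language \emph{polynomially approximable} if its restriction to length $n$ is the limit of a computable sequence of guesses that changes only polynomially many times. Our main result, Theorem~\ref{thm:main}, is that
\[
\bigcap_U\PT^{R_U}=\{L: L\text{ is polynomially approximable}\}.
\]
Thus the time needed to decide a language plays no role at all.

Parts of our method resemble the work of Bienvenu and Porter \cite{BP} on deep $\Pi^0_1$ classes. To prove that a class is deep, they control a part of a universal object and use it to delete nodes from a co-c.e.\ tree. Their strategies act only when a fixed amount of weight has accumulated. Since the total weight is bounded, so are the number of actions and their total cost \cite[Section 7]{BP}. They also observe that a short prefix of $\Omega$ determines a co-c.e.\ set up to a small weight \cite[Theorem 9.1]{BP}. We use similar accounting for the co-c.e.\ set $R_U$. A bound on the number of actions is what allows one strategy to report the whole history of another, and an approximation up to small weight is what limits a reduction. Ideas that we borrow are credited where they are used.

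We have three aims: (1) to recover any c.e.\ set of integers from the densities of $R_U$, (2) to use this to decide every polynomially approximable language, and (3) to show that every other language fails for some machine.

The paper is organized as follows. Section~\ref{sec:background} collects notation and standard facts. Sections~\ref{sec:signals}, \ref{sec:lower} and~\ref{sec:upper} treat the three aims in turn. In Section~\ref{sec:consequences} we state the characterization and derive its consequences for truth-table reductions and for the halting problem.

\section{Background}\label{sec:background}

\subsection{Notation}

Strings are binary and are ordered first by length and then lexicographically. Logarithms are in base $2$, and $a^+$ denotes $\max(a,0)$. The \emph{density} of a set $X$ of strings at length $\ell$ is $2^{-\ell}|X\cap\bits^\ell|$. We identify a language $L$ with its characteristic function and write $L_n$ for its restriction to $\bits^n$.

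\subsection{Random strings}

A \emph{machine} is a partial computable map $V$ from strings to strings, and $\C_V(x)=\min\{|p|:V(p)=x\}$. A machine $U$ is \emph{optimal} if $\C_U\leq\C_V+O(1)$ for every $V$. It is \emph{universal} if for every $V$ there is a string $\rho$ such that $U(\rho p)=V(p)$ for all $p$. Universal machines are optimal. Our reductions work for all optimal machines and our counterexamples are universal, so the results hold under either convention.

We write $Z_U$ for the complement of $R_U$. This is a c.e.\ set. The next three lemmas are known, and we include their short proofs. In each of them $U$ is optimal.

\begin{lemma}\label{lem:dense}
There is a rational $\varepsilon>0$ such that $R_U$ has density at least $\varepsilon$ at every length.
\end{lemma}

\begin{proof}
Let $c$ be such that $\C_U(y)\leq|y|+c$ for all $y$. There are fewer than $2^\ell$ programs of length less than $\ell$, so some string of length $\ell$ is random. If $\ell>c$, then at least $2^{\ell-c-1}$ of these programs output strings of length $\ell-c-1$. Hence we may take $\varepsilon=2^{-c-1}$.
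\end{proof}

The second lemma says how much of $R_U$ we may delete.

\begin{lemma}\label{lem:thin}
Let $(E^d)_{d\geq1}$ be uniformly c.e.\ sets such that $E^d$ has density at most $2^{1-d}$ at every length. Then $E^d\subseteq Z_U$ for all sufficiently large $d$.
\end{lemma}

\begin{proof}
Describe $x\in E^d$ by a self-delimiting code for $d$, followed by the position of $x$ in the enumeration of $E^d\cap\bits^{|x|}$, written with exactly $|x|-d+1$ bits. The length of $x$ can be recovered from this description. Thus $\C_U(x)\leq|x|-d+2\log d+O(1)$.
\end{proof}

\begin{lemma}[\cite{BFNV,ABKMR}]\label{lem:bpp}
$\BPP^{R_U}=\PT^{R_U}$.
\end{lemma}

\begin{proof}
We first produce random strings. For even $\ell$, the Margulis graph on $\bits^\ell$ is $8$-regular, its neighbours are computable in polynomial time, and its nontrivial normalized eigenvalues are bounded in absolute value by a constant $\rho<1$ (see \cite{HLW}). Given $d$, compute $k$ with $4\rho^{2k}/\varepsilon\leq2^{1-d}$. Let $E^d$ be the set of strings $x$ of even length such that every walk of length $k$ from $x00$ ends in $Z_U$. By Lemma~\ref{lem:dense} and the expander mixing lemma, $E^d$ has density at most $4\rho^{2k}/\varepsilon$. By Lemma~\ref{lem:thin} we can fix $d$ with $E^d\subseteq Z_U$. Then $8^k$ queries lead from any random string of even length to a random string that is two bits longer. Starting from the empty string, we obtain a random string of any even length in polynomial time.

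Now take a $\BPP^{R_U}$ algorithm whose queries on inputs of length $n$ have length at most $\ell$. Repetition reduces its error to $2^{-t}$ without changing $\ell$. Suppose that it then uses $N$ coins, with $N$ even. The oracle up to length $\ell$ can be computed from $\ell$ and the number of nonrandom strings of length at most $\ell$. So every coin sequence that gives the minority answer has complexity at most $N-t+O(n+\ell+\log N)$. This is less than $N$ when $t$ is a large enough multiple of $n+\ell$. Hence any random string of length $N$ can serve as the coins.
\end{proof}

\subsection{Approximations and $\Omega$}

\begin{definition}
Let $f:\N\to\N$. A language $L$ is \emph{$f$-approximable} if there is a computable function $g$ such that, for every $n$, the sequence $g(n,0),g(n,1),\dots$ changes at most $f(n)$ times and has limit $L_n$. It is \emph{polynomially approximable} if $f$ can be taken to be a polynomial.
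\end{definition}

A single change may affect many strings. Decidable languages are polynomially approximable, and so are c.e.\ languages with polynomially many members of each length.

Let $\Omega$ be the halting probability of a universal prefix-free machine. We use its Solovay completeness in the following form (see \cite[Section 9.1]{DH}). For every bounded nondecreasing computable sequence of rationals $(\alpha_s)$ with limit $\alpha$, there is a constant $c$ such that from $\Omega\uh(k+c)$ one can compute an $s$ with $\alpha-\alpha_s<2^{-k}$.

\begin{proposition}\label{prop:omega}
A language $L$ is polynomially approximable if and only if there are a partial computable function $\psi$ and a constant $c$ such that
\[
L_n=\psi\bigl(n,\Omega\uh c\lceil\log(n+2)\rceil\bigr)\quad\text{for all }n.
\]
\end{proposition}

\begin{proof}
Suppose that $L$ is $p$-approximable for a polynomial $p\geq1$. As in the proof of \cite[Theorem 9.1]{BP}, we record all changes in one real. Increase $\alpha$ by $1/((n+1)^2p(n))$ whenever the guess for $L_n$ changes. Then $\alpha<2$. From $O(\log n)$ bits of $\Omega$ we find a stage after which $\alpha$ grows by less than $1/((n+1)^2p(n))$. The guess for $L_n$ at that stage is final.

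Conversely, the first $k$ bits of a nondecreasing approximation to $\Omega$ take at most $2^k$ values and converge to $\Omega\uh k$. Run $\psi$ on the current value, and revise the guess only when that computation halts. This causes polynomially many changes.
\end{proof}

\section{Signalling with densities}\label{sec:signals}

By Lemma~\ref{lem:thin}, we can raise the density of $Z_U$ at any length by a small constant. We would like to use such an increase as a signal that a number has entered a c.e.\ set. The difficulty is that $U$ may produce the same increase by itself.

Kummer's idea \cite{Kummer} is to try again at the lengths where a false signal has appeared. We have spent nothing there, and since each false signal uses up a fixed amount of weight, this can happen only boundedly often. The decoder must then be told where the last attempt took place. Kummer's decoder finds out by running $U$, which is why it is slow. We instead let the strategy for $m$ report the location used by the strategy for $m+1$. This may look circular, since a longer report offers more opportunities for false signals. But the length of a report is only logarithmic in the number of possible signals, so a constant number of signals suffices.

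\begin{theorem}\label{thm:signals}
Let $U$ be optimal and let $A\subseteq\N$ be c.e.
\begin{itemize}
\item[(i)] The language $\{1^m:m\in A\}$ is in $\PT^{R_U}$.
\item[(ii)] Whether $m\in A$ can be decided in time $2^{O(m)}$ with nonadaptive queries to $R_U$ of length $O(m)$.
\end{itemize}
\end{theorem}

\begin{proof}
We enumerate a set $E^d$, uniformly in $d\geq1$. At any point of the construction, a string is \emph{marked} if it has appeared in $Z_U$ or in $E^d$.

Put $u=2^{-d}$ and $I=2^d$. Choose $\gamma\geq1$ with $2^\gamma>2\gamma I$, and call the elements of $\Sigma=\bits^\gamma$ \emph{signals}. Reserve one signal $*$, and $2\gamma I$ further signals denoted $[i,j,e]$ for $i<I$, $j<\gamma$ and $e\in\bits$. For a word $v=\sigma_0\cdots\sigma_{r-1}$ over $\Sigma$ with $r\leq I$, let
\[
\code(v)=\{[i,j,\sigma_i(j)]: i<r,\ j<\gamma\}\subseteq\Sigma.
\]
This set determines $v$, and it grows when $v$ is extended.

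Divide the lengths $\ell\geq d$ into consecutive blocks of size $|\Sigma|^{I+1}$, numbered $0,1,2,\dots$. Label the lengths in each block bijectively by the words in $\Sigma^{I+1}$. For a word $v$, let $\rho_m(v)$ be the least density of marked strings among the lengths of block $m$ whose label extends $v$.

The \emph{$m$-strategy} maintains a word $v_m$, which is initially empty and is only ever extended. The set of signals that it wishes to send is
\[
S_m=\code(v_{m+1})\cup\{*: m\text{ has appeared in }A\}.
\]
Thus $S_m$ only grows. At stage $s$ we enumerate $A$ and $Z_U$ for one more step, and each $m$-strategy with $m\leq s$ does the following.

\begin{itemize}
\item[] Step 1: If some $\sigma\in\Sigma\setminus S_m$ satisfies $\rho_m(v_m\sigma)\geq(|v_m|+1)u$, replace $v_m$ by $v_m\sigma$ for the least such $\sigma$.

\smallskip

\item[] Step 2: For each $\sigma\in S_m$ and each length of block $m$ whose label extends $v_m\sigma$, put unmarked strings of that length into $E^d$ until the density of marked strings is at least $\min(1,(|v_m|+2)u)$.
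\end{itemize}

By Step 1 we always have $\rho_m(v_m)\geq|v_m|u$. Therefore $|v_m|\leq I$. In particular the construction is well defined, and $v_m$ and $S_m$ reach final values.

We next bound the cost. Suppose that Step 2 enumerates strings of length $\ell$ on behalf of $\sigma$ while $v_m=v$. The density at $\ell$ is already at least $|v|u$, so at most $2u$ is added for as long as $v_m=v$. There is no overshoot, because $u2^\ell$ is an integer. If $v$ is later extended to $v\sigma'$, then $\sigma'\neq\sigma$, since $\sigma$ remains in $S_m$. The label of $\ell$ then no longer extends $v_m$, and $\ell$ is never used again. Hence $E^d$ has density at most $2u=2^{1-d}$ at every length.

By Lemma~\ref{lem:thin}, fix $d$ such that $E^d\subseteq Z_U$. In the limit the marked strings are exactly those of $Z_U$, so no density reaches $1$. The final values therefore satisfy
\begin{align*}
\sigma\in S_m&\ \Longrightarrow\ \rho_m(v_m\sigma)\geq(|v_m|+2)u,\\
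\sigma\notin S_m&\ \Longrightarrow\ \rho_m(v_m\sigma)<(|v_m|+1)u.
\end{align*}
The first line holds by Step 2. The second holds because Step 1 would otherwise extend $v_m$.

Consequently, if we know the final $v_m$, and the densities of $Z_U$ in block $m$ to within $u/3$, then we know $S_m$. This tells us whether $m\in A$, and it gives us the final $v_{m+1}$. We build the final $v_0$ into the algorithm and read blocks $0,\dots,m$ in order. These contain $O(m)$ lengths, each of size $O(m)$.

For (ii), compute the densities by querying all strings of these lengths. For (i), estimate them by sampling and apply Lemma~\ref{lem:bpp}.
\end{proof}

\begin{remark}
The construction may spend a constant density at every length. This is impossible for prefix-free complexity, where the densities of the nonrandom strings have a finite sum.
\end{remark}

\section{Reducing approximable languages}\label{sec:lower}

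Theorem~\ref{thm:signals} delivers polynomially many bits in polynomial time, whereas $L_n$ has $2^n$ bits. We will store $L_n$ in $Z_U$ in encoded form, and use Theorem~\ref{thm:signals} only for the short advice needed to decode it. That short advice suffices is known from \cite{ABKMR}. We also need the advice to survive small changes of the oracle, so that it is rarely revised.

\begin{theorem}\label{thm:lower}
If $L$ is polynomially approximable and $U$ is optimal, then $L\in\PT^{R_U}$.
\end{theorem}

Our decoder follows that of Sudan, Trevisan and Vadhan \cite{STV}, which works along lines through one advice point. It relies on the following result.

\begin{theorem}[Sudan \cite{Sudan}]\label{thm:sudan}
Given a finite field $\F$, a set of at most $M$ pairs in $\F^2$, and numbers $n\geq1$ and $T>2\sqrt{nM}$, one can list all polynomials of degree at most $n$ whose graph contains at least $T$ of the pairs, in time polynomial in $M$, $n$ and $|\F|$.
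\end{theorem}

\subsection{The encoding}

Fix $L$ and $U$, and let $\varepsilon$ be as in Lemma~\ref{lem:dense}. Throughout this section $n$ is sufficiently large. Let $p(n)$ be a polynomial bound on the number of successive guesses for $L_n$.

For a parameter $b\leq n$, let $\F$ be the field with $q=2^{b+\lceil3\log n\rceil}$ elements. We write its elements as bit vectors over a basis, and let $\pi(\sigma)$ be the first $b$ bits of $\sigma\in\F$. Let $P_i:\F^n\to\F$ be the multilinear extension of the $i^{\mathrm{th}}$ guess for $L_n$. Put $N=(n+1)\log q+b$, identify $\bits^N$ with $\F^n\times\F\times\bits^b$, and define
\[
\Gamma_i=\{(a,z,\pi(zP_i(a))): a\in\F^n,\ z\in\F\}.
\]
A member of $\Gamma_i$ is determined by $n$, $b$, $i$, $a$ and $z$. Its complexity is thus at most $N-b+c\log n$, for an integer $c$ that does not depend on $n$, $b$ or $i$. We set $b=\lceil(c+1)\log n\rceil$. Then $q$ is polynomial in $n$, and $\Gamma_i\subseteq Z_U$ for every $i$.

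Let $X\subseteq\bits^N$. The \emph{fibre} of $X$ over $a\in\F^n$ is $X_a=\{(z,\tau):(a,z,\tau)\in X\}$. It can be read with $q2^b$ queries, and it determines the list
\[
\Lambda_X(a)=\{\sigma\in\F:(z,\pi(z\sigma))\in X_a\text{ for all }z\in\F\}.
\]
If $\Gamma_i\subseteq X$, then $P_i(a)\in\Lambda_X(a)$. Put $J=2^{b+1}/\varepsilon$, and call $a$ \emph{useful} for $X$ if $|\Lambda_X(a)|\leq J$.

\begin{lemma}\label{lem:useful}
If $X\subseteq Z_U$, then at least a fraction $\varepsilon/2$ of the points of $\F^n$ are useful for $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dense}, at least a fraction $\varepsilon/2$ of the points $a$ satisfy $|X_a|\leq(1-\varepsilon/2)q2^b$. Fix such an $a$, and suppose that $j=|\Lambda_X(a)|$ is positive. Each set $\{(z,\pi(z\sigma)):z\in\F\}$ has $q$ elements, and two of them with different $\sigma$ share $q2^{-b}$ elements. By the Cauchy--Schwarz inequality, a union of $j$ of them has size at least
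\[
\frac{(jq)^2}{jq+j^2q2^{-b}}\geq q2^b\Bigl(1-\frac{2^b}{j}\Bigr).
\]
Hence $2^b/j\geq\varepsilon/2$, that is, $j\leq J$.
\end{proof}

\subsection{The decoder}

For $a_0,x\in\F^n$ and $\sigma_0\in\F$, we compute $\Dec(X,a_0,\sigma_0,x)$ as follows. Write $a(t)=a_0+t(x-a_0)$. Collect the pairs $(t,\sigma)$ such that $t\neq0$, the point $a(t)$ is useful for $X$, and $\sigma\in\Lambda_X(a(t))$. List the polynomials $f$ of degree at most $n$ whose graph contains at least $\varepsilon q/4$ of these pairs. If exactly one of them satisfies $f(0)=\sigma_0$, output $f(1)$. Otherwise output $0$.

There are at most $Jq$ pairs, and $\varepsilon q/4>2\sqrt{nJq}$ because $q\geq2^bn^3$. By Theorem~\ref{thm:sudan}, the decoder runs in polynomial time with oracle $X$. We set
\[
\eta=\frac1{10(n+1)},\qquad\delta=\frac{\eta}{q^22^b}.
\]

\begin{lemma}\label{lem:advice}
If $\Gamma_i\subseteq X\subseteq Z_U$, then there is an $a_0$ such that $\Dec(X,a_0,P_i(a_0),x)=P_i(x)$ for all but a fraction $\eta$ of the points $x\in\F^n$.
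\end{lemma}

\begin{proof}
It suffices to bound the probability of error by $\eta$ when $a_0$ and $x$ are independent and uniform. There are two ways in which the decoder can fail.

First, fewer than $\varepsilon q/4$ of the points $a(t)$ with $t\neq0$ may be useful. These points are uniform and pairwise independent. By Lemma~\ref{lem:useful} and Chebyshev's inequality, this event has probability $O(1/q)$. Outside it, the polynomial $P_i(a(t))$ is listed.

Second, some other listed polynomial may take the value $P_i(a_0)$ at $0$. To bound this probability, choose $y,w\in\F^n$ and distinct $t_0,t_1\in\F$ uniformly, and put $a_0=y+t_0w$ and $x=y+t_1w$. Then $(a_0,x)$ has the required distribution. Fix $y$ and $w$. Consider the pairs $(t,\sigma)$ with $t\in\F$ such that $y+tw$ is useful and $\sigma\in\Lambda_X(y+tw)$. Let $\mathcal F$ be the set of polynomials of degree at most $n$ whose graph contains at least $\varepsilon q/4$ of them.

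We claim that $|\mathcal F|\leq8J/\varepsilon$. Otherwise take $k=\lfloor8J/\varepsilon\rfloor+1$ members of $\mathcal F$. Any two of their graphs share at most $n$ pairs, and $kn\leq\varepsilon q/4$. Together they contain at least $k(\varepsilon q/4-kn/2)\geq k\varepsilon q/8>Jq$ of the pairs, which is impossible.

After the affine change of variable that sends $0$ to $t_0$ and $1$ to $t_1$, every listed polynomial belongs to $\mathcal F$. The set $\mathcal F$ does not depend on $t_0$ or $t_1$. So the probability that one of its members other than $P_i(y+tw)$ agrees with $P_i(y+tw)$ at $t_0$ is at most $|\mathcal F|n/q=O(1/n^2)$.

The total probability of error is $O(1/n^2)$, which is at most $\eta$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $X\subseteq X'\subseteq\bits^N$, and suppose that $X'\setminus X$ has density at most $\delta$. For any $a_0$ and $\sigma_0$, the values $\Dec(X,a_0,\sigma_0,x)$ and $\Dec(X',a_0,\sigma_0,x)$ differ for at most a fraction $\eta$ of the points $x$.
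\end{lemma}

\begin{proof}
The fibres of $X$ and $X'$ differ over at most a fraction $\delta q2^b$ of the points. The decoder reads only the fibres over the $q-1$ points $a(t)$ with $t\neq0$. For fixed $a_0$ and uniform $x$, each of these points is uniform. A union bound gives $\delta q^22^b=\eta$.
\end{proof}

\subsection{Maintaining the advice}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each large $n$ we run the following strategy. At any stage, let $X$ consist of the strings of length $N$ that have appeared in $Z_U$, together with the sets $\Gamma_i$ for all guesses made so far. Thus $X$ increases to $Z_U\cap\bits^N$.

\begin{itemize}
\item[] Step 1: For the current guess $i$ and the current $X$, find a point $a_0$ as in Lemma~\ref{lem:advice} by exhaustive search. Issue the advice $(a_0,P_i(a_0))$.

\smallskip

\item[] Step 2: Wait until the guess changes, or the density of $X$ has grown by more than $\delta$ since the last advice was issued. Then return to Step 1.
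\end{itemize}

Advice is issued at most $p(n)+1/\delta$ times, and this number is polynomial in $n$. The last advice $(a_0,\sigma_0)$ is issued for the multilinear extension $P$ of $L_n$. By Lemma~\ref{lem:stable},
\[
\Dec(Z_U\cap\bits^N,a_0,\sigma_0,x)=P(x)
\]
for all but a fraction $2\eta$ of the points $x\in\F^n$.

Let $A$ be the set of codes $\langle n,k,j,e\rangle$ such that the $k^{\mathrm{th}}$ advice for $n$ is issued and its $j^{\mathrm{th}}$ bit is $e$. We use the Cantor pairing function, so codes are polynomial in their components. The set $A$ is c.e. By Theorem~\ref{thm:signals}(i), we can find the last advice for $n$ in polynomial time with oracle $R_U$.

It remains to apply the usual self-correction of polynomials \cite{Lipton}. Given $x\in\bits^n$, choose $y\in\F^n$ uniformly and run the decoder on $x+ty$ for $n+1$ distinct nonzero values of $t$. With probability at least $1-2\eta(n+1)=4/5$, all the answers are correct. Interpolation then yields $P(x)=L(x)$. Hence $L\in\BPP^{R_U}$, and we conclude by Lemma~\ref{lem:bpp}.
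\end{proof}

\section{Limits of the random strings}\label{sec:upper}

We prove the converse of Theorem~\ref{thm:lower} for a stronger oracle and for reductions with no time bound. Let
\[
O_U=\{(y,k):\C_U(y)\leq k\}.
\]
The \emph{size} of a pair $(y,k)$ is $\max(|y|,k)$. A \emph{truth-table reduction of size $\lambda$} is a total computable map that assigns to each string $x$ a Boolean function of the oracle's answers on the pairs of size at most $\lambda(|x|)$. An algorithm that runs with oracle $R_U$ within a computable time bound $\lambda$ yields a truth-table reduction to $O_U$ of size $\lambda$.

\begin{theorem}\label{thm:upper}
Let $t$ be a nondecreasing computable function with $t(n)\geq n+2$. Suppose that, for every universal $U$, the language $L$ has a truth-table reduction to $O_U$ of size $t^{O(1)}$. Then $L$ is $t^{O(1)}$-approximable.
\end{theorem}

The use of finite games to control a reduction goes back to Muchnik \cite{MP} and was developed in \cite{AFG}. The idea of building several machines and forcing the reductions to them to disagree comes from \cite{CDELM}. In those prefix-free arguments there is a single budget, and it is enough to spend a constant multiple of what the opponent spends. Here each description length has its own budget. The opponent might exhaust ours at one length while spreading his own spending over many. We prevent this by raising the price of a length whenever we have overspent there.

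\subsection{Holding a value}

Let $B$ be a finite set whose elements have positive rational prices, and let $F$ map subsets of $B$ to $\bits$. Starting from a position $X\subseteq B$, a \emph{holder} and an \emph{opponent} alternately add elements to the position and pay for them. The holder moves first and may add nothing, while the opponent must add something.

\begin{definition}
For rationals $a,b\geq0$, the value $v$ can be \emph{$(a,b)$-held} from $X$ if the holder has a strategy with the following property. As long as the opponent has paid at most $b$ in total, the holder pays at most $a$ in total, and $F$ has value $v$ after each of the holder's moves.
\end{definition}

This property is preserved when $a$ increases or $b$ decreases. Since the game is finite, the property is decidable and a strategy can be computed when there is one.

\begin{lemma}\label{lem:hold}\leavevmode
\begin{itemize}
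\item[(i)] From any position, either $v$ can be $(a,b)$-held or $1-v$ can be $(b,a)$-held.
\item[(ii)] Suppose that $v$ can be $(a,b)$-held from $X$. If $X'\supseteq X$ and $X'\setminus X$ has price at most $c\leq b$, then $v$ can be $(a,b-c)$-held from $X'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use induction on $|B\setminus X|$. By symmetry, assume that $F(X)=v$. If $v$ cannot be $(a,b)$-held, then in particular the empty first move fails. So there is an $X'\supsetneq X$, with $X'\setminus X$ of price $c\leq b$, from which $v$ cannot be $(a,b-c)$-held. By induction, $1-v$ can be $(b-c,a)$-held from $X'$. Adding $X'\setminus X$ to the first move of this strategy shows that $1-v$ can be $(b,a)$-held from $X$.

(ii) The holder computes his first move from $X$. He imagines that the opponent then adds whatever remains of $X'$, and computes his reply if anything does remain. He plays these moves at once and continues with the same strategy.
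\end{proof}

\subsection{The construction}

Suppose for a contradiction that $L$ satisfies the hypothesis of Theorem~\ref{thm:upper} but not its conclusion. Since $L$ is reducible to a c.e.\ set, we can fix a computable approximation that converges to $L$ pointwise.

A \emph{request} of \emph{level} $k$ is a pair $(y,k)$. The \emph{mass} of a set of requests at level $k$ is $2^{-k}$ times the number of its members of that level. Fix a universal machine $W$ and let
\[
G=\{(W(p),|p|+5):p\in\operatorname{dom}W\}.
\]
This c.e.\ set has mass at most $2^{-5}$ at every level, and it plays the role of the opponent.

We will enumerate sets $E_0$ and $E_1$ of requests, each of mass at most $1/2$ at every level. Define $U_i(0^5p)=W(p)$. Whenever a request $(y,k)$ enters $E_i$, give $y$ a fresh $U_i$-description of length $k$ that begins with $1$. Then $U_i$ is universal, and with $G_i=G\cup E_i$ we have
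\[
\C_{U_i}(y)=\min\{k:(y,k)\in G_i\}.
\]
In particular, the answers of $O_{U_i}$ on pairs of size at most $\lambda$ depend only on the requests in $G_i$ of size at most $\lambda$. We write $\Phi(G_i;x)$ for the output of a reduction $\Phi$ on input $x$ with the oracle determined by $G_i$.

Put $\lambda_e(n)=t(n)^e$. Let $(\Phi^e_0,\Phi^e_1)_{e\in\N}$ be an effective list of pairs of possibly partial reductions, where the $e^{\mathrm{th}}$ pair has size $\lambda_e$, such that every pair of truth-table reductions of size $t^{O(1)}$ occurs. It suffices to meet the requirements
\[
\mathcal R_e:\quad\text{it is not the case that }\Phi^e_0(G_0;x)=\Phi^e_1(G_1;x)=L(x)\text{ for all }x.
\]

At any moment, let $\mu_k$ be the sum of the masses of $E_0$ and $E_1$ at level $k$, and let $\nu_k$ be the mass of $G$ at level $k$. Our \emph{debt} at level $k$ is
\[
D_k=\mu_k-4\nu_k.
\]
Each requirement has a \emph{restraint} $r$, initially $0$, and uses only levels above $r$. For $\mathcal R_e$ with restraint $r$ and an input $x$ of length $n$, we set
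\[
\lambda=\lambda_e(n),\qquad\kappa=\frac{1}{2^{20+e+2r}(n+1)^2\lambda}.
\]
The \emph{board} $B$ is the set of requests of size at most $\lambda$ and level greater than $r$. A request of level $k$ has price $w_k2^{-k}$, where
\[
w_k=\kappa\Bigl(1+\bigl(\lfloor\mu_k/\kappa\rfloor-4\lfloor\nu_k/\kappa\rfloor\bigr)^+\Bigr).
\]
The rounding will ensure that prices rarely change. Note that
\begin{equation}\label{eq:prices}
\max(\kappa,D_k^+)\leq w_k\leq D_k^++5\kappa.
\end{equation}
For $i=0,1$, \emph{side $i$} is the game on $B$ with position $G_i\cap B$ and function
\[
F_i(X)=\Phi^e_i\bigl(\{(y,k)\in G_i:k\leq r\}\cup X;\,x\bigr).
\]

\begin{definition}
An \emph{attack} on $x$ consists of a value $v$ and a \emph{stake} $\beta=2^{-j}\kappa^3$, with $j\in\N$, such that $v$ can be $(2\beta,\beta)$-held on side $0$ and $1-v$ can be $(2\beta,\beta)$-held on side $1$.
\end{definition}

When an attack is launched, its board, prices, functions and two holding strategies are fixed for its duration. We make the holder's moves on side $i$ by enumerating requests into $E_i$. Stage $s$ proceeds as follows.

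\begin{itemize}
\item[] Step 1: Enumerate one more request into $G$.

\smallskip

\item[] Step 2: Consider the running attacks in increasing order of $e$. If a request of level at most $r$ has entered $G_0$ or $G_1$ since the launch, end the attack as \emph{abandoned}. Otherwise, if the members of $B$ that have entered $G$ since the launch have total price greater than $\beta$, end it as \emph{outbid}. Otherwise, reply to any new move of the opponent on each side.

\smallskip

\item[] Step 3: Call $x$ \emph{eligible} for $\mathcal R_e$ if it is among the first $s$ strings, both reductions have converged on all strings up to $x$, and both currently agree with the approximation to $L$ on all strings before $x$. Find the least $e\leq s$, if there is one, such that $\mathcal R_e$ has no running attack and has an attack with $j\leq s$ on an eligible string. Launch such an attack on the least possible string and make the first move on each side. Cancel the running attacks of all $\mathcal R_{e'}$ with $e'>e$, and increase their restraints beyond all levels and restraints used so far.
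\end{itemize}

Attacks that run at the same time use disjoint intervals of levels. During an attack, therefore, the only additions to its board come from $G$ and from the attack itself. Its holding strategies thus apply, and it spends at most $4\beta$ on the two sides together. If an attack on $x$ runs forever, then $\Phi^e_0(G_0;x)\neq\Phi^e_1(G_1;x)$.

\subsection{The cost analysis}

We use the quadratic potential from Blackwell's approachability theorem \cite{Blackwell}.

\begin{lemma}\label{lem:cost}
At every moment, $\Psi=\sum_k(D_k^+)^2$ is at most $2^{-8}$. Consequently $\mu_k<1/2$ for every $k$.
\end{lemma}

\begin{proof}
The second claim follows from the first, as $\mu_k=D_k+4\nu_k\leq1/16+1/8$.

Consider any moment, and assume that the bound held at all earlier moments. By \eqref{eq:prices}, every attack launched so far has $w_k\leq1$. The debt at a level can increase only during an attack that uses this level. Hence $\Psi$ is at most the sum, over the attacks launched so far, of the net increase of $\sum_{r<k\leq\lambda}(D_k^+)^2$ during the attack.

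Fix an attack. Let $D_k$ denote the debts at its launch, let $a_k$ be the mass that it has added at level $k$, and let $o_k$ be the mass at level $k$ of the members of $B$ that entered $G$ while it ran. We have $\sum_kw_ka_k\leq4\beta$. For any $\theta\in[0,1]$, the debt at level $k$ has increased by at most $\Delta_k=a_k-4\theta o_k$. So the contribution of the attack is at most
\begin{equation}\label{eq:increase}
2\sum_kD_k^+\Delta_k+\sum_k\Delta_k^2.
\end{equation}

Suppose first that the attack was outbid. Put $o=\sum_ko_k$, so that $\beta<\sum_kw_ko_k\leq o$. Choose $\theta$ with $\theta\sum_kw_ko_k=\beta$. By \eqref{eq:prices},
\[
\sum_kD_k^+\Delta_k\leq\sum_kw_ka_k-4\theta\sum_k(w_k-5\kappa)o_k\leq20\kappa o.
\]
Since $w_k\geq\kappa$, we also have $\sum_k|\Delta_k|\leq8\beta/\kappa$. As $\beta\leq\kappa^3$, this gives
\[
\sum_k\Delta_k^2\leq64\beta^2/\kappa^2\leq64\kappa\beta\leq64\kappa o.
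\]
The contribution is thus at most $104\kappa o$. The attacks with given $e$, $r$ and $n$ run at different times and use at most $\lambda$ levels, so their values of $o$ sum to at most $\lambda$. Altogether, the outbid attacks contribute at most
\[
\sum_{e,r,n}104\kappa\lambda=\sum_{e,r,n}\frac{104}{2^{20+e+2r}(n+1)^2}<2^{-10}.
\]

For any other attack we take $\theta=0$. Then \eqref{eq:increase} is at most
\[
8\beta+16\beta^2/\kappa^2\leq\kappa\leq2^{-20-e-2r}.
\]
We count these attacks for given $e$ and $r$. Apart from the last attack launched with these parameters, each of them was abandoned, because of a new request of level at most $r$. At the time of that last launch we had $\mu_k+\nu_k\leq1$ for all $k$, so there had been at most $2^{r+1}$ enumerations of such requests. There are therefore at most $2^{r+2}$ of these attacks. Altogether they contribute at most
\[
\sum_{e,r}2^{r+2}\,2^{-20-e-2r}=2^{-16}.
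\]
The two bounds sum to less than $2^{-8}$.
\end{proof}

Thus the machines $U_0$ and $U_1$ are well defined. Moreover, each level receives finitely many requests, so each level eventually stops changing.

\subsection{The verification}

\begin{lemma}\label{lem:verification}
Every requirement is met and launches finitely many attacks.
\end{lemma}

\begin{proof}
Assume this for all requirements before $\mathcal R_e$. Then $\mathcal R_e$ has a final restraint $r$, and from some stage on it is neither cancelled nor passed over in Step 3. We have the following property.
\begin{itemize}
\item[($*$)] For each $x$, an attack that $\mathcal R_e$ launches at a sufficiently late stage on a string up to $x$ runs forever.
\end{itemize}
Indeed, the levels up to $\max(r,\lambda_e(|x|))$ eventually stop changing, and afterwards such an attack can be neither abandoned nor outbid.

Suppose that $\mathcal R_e$ is not met. Then both reductions are total and compute $L$, so no attack of $\mathcal R_e$ runs forever. Every string $x$ is eligible at all late stages. If there were an attack on $x$ for the final sets and prices, then $\mathcal R_e$ would launch attacks on strings up to $x$ at arbitrarily late stages. By ($*$) one of them would run forever. Hence, for the final sets and prices, there is no attack on any $x$.

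Fix $x$, put $v=L(x)$ and $\beta_j=2^{-j}\kappa^3$, and consider the final sets and prices. We show by downward induction on $j$ that $v$ can be $(2\beta_j,\beta_j)$-held on both sides. For large $j$ the opponent cannot afford a move, and both sides already have value $v$. Suppose that the claim holds for $j$. Since there is no attack, $1-v$ cannot be $(2\beta_j,\beta_j)$-held on either side. By Lemma~\ref{lem:hold}(i), $v$ can be $(\beta_j,2\beta_j)$-held on both sides, and this implies the claim for $j-1$. Taking $j=0$ and using the absence of attacks once more, we obtain:
\begin{itemize}
\item[($**$)] For the final sets and prices, $1-L(x)$ cannot be $(2\kappa^3,\kappa^3)$-held on side~$0$.
\end{itemize}

We now approximate $L$. The algorithm is given $e$, $r$ and the final set of requests in $G_0$ of level at most $r$, which is finite. It can thus compute the final function $F_0$ for every $x$. For a given $n$, it follows the integers
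\[
\lfloor\mu_k/\kappa^4\rfloor\quad\text{and}\quad\lfloor\nu_k/\kappa^4\rfloor\qquad(r<k\leq\lambda).
\]
At the start, and at the end of each stage at which one of them changes, it makes a new guess. For each $x$ of length $n$, it guesses a value that can be $(2\kappa^3,2\kappa^3)$-held for the final $F_0$, from the current position $G_0\cap B$ and with the current prices. Such a value exists by Lemma~\ref{lem:hold}(i). The integers above are nondecreasing and at most $\kappa^{-4}$. So the guess changes at most $2\lambda\kappa^{-4}=t(n)^{O(1)}$ times.

Consider the last guess. Since $1/\kappa$ is an integer, the integers above determine the prices, which are therefore final. After this guess, each $\mu_k$ and each $\nu_k$ with $r<k\leq\lambda$ grows by less than $\kappa^4$. As $w_k\leq1$, the members of $B$ that enter $G_0$ later have total price at most $2\lambda\kappa^4\leq\kappa^3$. By Lemma~\ref{lem:hold}(ii), the value guessed for $x$ can be $(2\kappa^3,\kappa^3)$-held from the final position. By ($**$), it equals $L(x)$. Hence $L$ is $t^{O(1)}$-approximable, contrary to our assumption.

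So $\mathcal R_e$ is met. There is then a string $x$ on which one of the two reductions diverges or differs from $L$. From some stage on, no string after $x$ is eligible. By ($*$), $\mathcal R_e$ launches finitely many attacks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:cost}, $U_0$ and $U_1$ are universal machines. By Lemma~\ref{lem:verification}, $L$ has no truth-table reduction of size $t^{O(1)}$ to at least one of $O_{U_0}$ and $O_{U_1}$. This contradicts the hypothesis.
\end{proof}

\section{The characterization and its consequences}\label{sec:consequences}

\begin{theorem}\label{thm:main}
For a language $L$, the following are equivalent:
\begin{itemize}
\item[(i)] $L\in\PT^{R_U}$ for every optimal machine $U$.
\item[(ii)] For every universal machine $U$, there is a truth-table reduction of polynomial size from $L$ to $O_U$.
\item[(iii)] $L$ is polynomially approximable.
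\item[(iv)] $L_n$ can be computed from $n$ and the first $O(\log n)$ bits of $\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is immediate. (ii)$\Rightarrow$(iii) is Theorem~\ref{thm:upper} with $t(n)=n+2$. (iii)$\Rightarrow$(i) is Theorem~\ref{thm:lower}. Lastly, (iii)$\Leftrightarrow$(iv) is Proposition~\ref{prop:omega}.
\end{proof}

Because of (ii), the class is unchanged if $\PT$ is replaced by $\mathsf{NP}$, or by $\PSPACE$ with queries of polynomial length.

\begin{corollary}
The class $\bigcap_U\PT^{R_U}$ contains every decidable language. It also contains undecidable languages, such as the unary halting problem.
\end{corollary}

The $\PSPACE$ bound for truth-table reductions also has no analogue for plain complexity.

\begin{corollary}\label{cor:tt}
The languages that are polynomial-time truth-table reducible to $R_U$ for every optimal $U$ include an undecidable language. For every computable time bound $T$, they also include a decidable language that cannot be decided in time $T$.
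\end{corollary}

\begin{proof}
By Theorem~\ref{thm:signals}(ii), they include $\{1^{2^m}:m\in A\}$ for every c.e.\ set $A$. For the first claim, take $A$ undecidable. For the second, take a decidable $A$ of sufficiently high time complexity.
\end{proof}

Finally, we determine how fast the halting problem can be reduced to the random strings when the machine is unfavourable. Let $H$ be the domain of a universal machine $W$. Part (i) below gives Kummer's theorem with a time bound that does not depend on $U$, apart from the constants. Part (ii) strengthens the theorem of Milovanov \cite{Milovanov2}, which excludes polynomial time.

\begin{corollary}\leavevmode
\begin{itemize}
\item[(i)] For every optimal $U$, the set $H$ can be decided with oracle $R_U$ in time $2^{O(n)}$, and with nonadaptive queries of length $O(2^n)$ in time $2^{O(2^n)}$.
\item[(ii)] For every nondecreasing computable $t$ with $t(n)=2^{o(n)}$, there is a universal $U$ such that $H$ has no truth-table reduction to $O_U$ of size $t$. In particular, $H$ cannot be decided with oracle $R_U$ in time $t$.
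\end{itemize}
\end{corollary}

\begin{proof}
For (i), identify a string of length $n$ with its position $m<2^{n+1}$ in the order on strings, and apply Theorem~\ref{thm:signals}.

For (ii), we may assume that $t(n)\geq n+2$. If there were no such $U$, then $H$ would be $2^{o(n)}$-approximable by Theorem~\ref{thm:upper}. Given $n$ and the total number of changes at lengths up to $n$, we could compute $H$ on all strings of length at most $n$. We could then find the first string $y$ with $\C_W(y)>n$. This describes $y$ with $o(n)$ bits, which is impossible for large $n$.
\end{proof}

Corollary~\ref{cor:tt} rules out complexity bounds for polynomial-time truth-table reductions, but we have not characterized that class. The proof of Theorem~\ref{thm:lower} relies on Lemma~\ref{lem:bpp}, which uses adaptive queries.

\begin{question}
Is every decidable language polynomial-time truth-table reducible to $R_U$ for every optimal $U$?
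\end{question}

\end{document}
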